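\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{parskip}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\renewcommand\a{\mathfrak a}
\newcommand\p{\mathfrak p}
\newcommand\g{\mathfrak g}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\bF{\mathbf F}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\jet}{jet}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

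\title{Localized Radial Wavelets for Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langen and R\"osler constructed orthonormal wavelet bases for conjugation invariant functions on Hermitian matrices, and left open how to obtain radial scaling functions for general compact Lie groups. We settle this for every compact connected group $K$ and every integer dilation $a\geq 2$. We also determine the best possible decay of wavelets of their type: outside a ball of radius $R$, the squared $L^2$-norm can be $O(1/R)$ but not $o(1/R)$, with the single exception $K=SO(3)$, $a=2$.

A modification of the wavelets, which leaves the notion of radial multiresolution unchanged, removes this obstruction. It yields orthonormal bases of Schwartz functions for all $a$, and of compactly supported functions of any finite smoothness once $a$ exceeds the Coxeter number. The method also gives smooth compactly supported orthonormal wavelets on $\R^n$ for every expansive integer dilation matrix.
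\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a lattice in $\R^n$ and $a\geq2$ an integer. A multiresolution analysis (MRA) produces $a^n-1$ functions whose $\Lambda$-translates and $a$-adic dilates form an orthonormal basis of $L^2(\R^n)$. Such a basis is useful to the extent that it is localized, the models being the Schwartz wavelets of Meyer and the compactly supported wavelets of Daubechies, see \cite{Dau,Woj}. Symmetry interferes with localization. On the line, there are no even, compactly supported orthonormal scaling functions for $a=2$, although there are for larger $a$ (\cite{BWa}). In several variables, \cite{Roy} obtains symmetric orthonormal wavelets, without compact support, for groups which act trivially on $\Lambda/a\Lambda$. For general symmetry groups, \cite{Kri} constructs dual frames.

Rauhut and R\"osler \cite{RR} introduced an MRA for radial functions on $\R^3$, in which translations are replaced by their averages over spheres. Langen and R\"osler \cite{LR} carried this over to $U(n)$-invariant functions on $\mathrm{Herm}(n)$. They show that each dyadic radial MRA has $2^n-1$ orthonormal wavelets (Thm.~4.3 and Cor.~4.4 there), and they relate radial to classical scaling functions under a continuity hypothesis (Thm.~5.1). Their wavelets come from a measurable selection, with no information on decay. Their appendix extends the framework to a compact connected Lie group $K$ acting on $\p=i\,\mathrm{Lie}(K)$, but leaves the construction of scaling functions open in this generality.

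We treat all non-abelian $K$ and all $a\geq 2$. We identify the radial scaling functions with Weyl group invariant classical ones, with no continuity hypothesis (Theorem \ref{transfer}). They always exist, even in the Schwartz class (Theorem \ref{meyer}), and each radial MRA has $a^n-1$ wavelets, where $n$ is the rank (Theorem \ref{exist}). However, wavelets in the sense of \cite{LR} are necessarily badly localized. Unless $K\cong SO(3)$ and $a=2$, every finite system of them, whether or not it comes from an MRA, satisfies
\[
\limsup_{R\to\infty}\ R\sum_i\int_{|X|>R}|\Psi^i(X)|^2dX>0
\]
(Theorem \ref{BL}), and the rate $1/R$ is attained. This applies in particular to $\mathrm{Herm}(n)$.

Our main result, Theorem \ref{main}, shows that the radial MRA is not the cause. We keep the single radial scaling function and its generalized translates, but allow the finitely many generators of the wavelet space to be non-invariant under the Weyl group. We then obtain orthonormal bases of $L^2(\p)^K$ consisting of Schwartz functions. If $a$ exceeds the Coxeter number $h$, the scaling function and the wavelets can instead be chosen compactly supported and of class $C^r$, for any $r$. The bound $a>h$ does not depend on $r$ and is sharp for $SU(2)$. In the range $2\leq a\leq h$ we decide the question of compact support only in special cases.

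Several ideas are borrowed. The compactly supported bases arise by approximating a smooth unitary filter bank by polynomial ones with the same jet. In one variable and without symmetry this is due to Lawton \cite{Law}; it rests on the density of polynomial loops \cite{PS}, see also \cite{OS}. What we add is a version in several variables which is equivariant under the affine Weyl group, and an estimate which turns closeness of filters into smoothness. Equivariant automorphisms are used to produce wavelets in \cite{Roy}. The proof of Theorem \ref{BL} starts from Auscher's observation \cite{Aus} that regularity makes the dimension function constant. The same critical exponent occurs in the Balian--Low theorem of \cite{HNP}.

Section \ref{radial} expresses the generalized translation through alternating functions. Sections \ref{mra} and \ref{wav} treat radial MRAs and their wavelets, and Section \ref{constr} contains the constructions. In Section \ref{app} we apply the method to arbitrary integer dilation matrices.

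\section{Radial Analysis and Alternating Functions}\label{radial}

Let $K$ be a compact, connected, non-abelian Lie group with maximal torus $T$. We equip $\p=i\,\mathrm{Lie}(K)$ with an invariant scalar product, call $K$-invariant functions \emph{radial}, and identify $\a=i\,\mathrm{Lie}(T)\cong\R^n$ with its dual. Let $W$ be the Weyl group, $\Sigma_+$ a system of positive roots, $\a_+$ the open chamber and $\rho=\frac12\sum_{\alpha\in\Sigma_+}\alpha$. Write $\alpha^\vee=2\alpha/|\alpha|^2$ and $\varpi(x)=\prod_{\alpha\in\Sigma_+}\langle\alpha,x\rangle$.

The weight lattice $\Lambda$ of $T$ contains the roots, and $\langle\Lambda,\alpha^\vee\rangle\subseteq\Z$. It also contains $2\rho$ and all $w\rho-\rho$. For simple $\alpha$ we have $\langle\rho,\alpha^\vee\rangle=1$. Put
\[
\Gamma=\rho+\Lambda,\quad \Gamma_+=\Gamma\cap\a_+,\quad G=W\ltimes\Lambda,\quad I=\{q\in\a:\langle\Lambda,q\rangle\subseteq2\pi\Z\}.
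\]
Thus $\Gamma_+$ consists of the points $\lambda+\rho$ with $\lambda$ dominant. The character $\epsilon(q)=e^{i\langle\rho,q\rangle}$ of $I$ is $W$-invariant with values $\pm1$. Further, let
\[
d(\xi)=\operatorname{dist}(\xi,I),\qquad \Omega=\{\xi:d(\xi)=|\xi|\},\qquad\Omega_+=\Omega\cap\overline{\a_+}.
\]
Up to null sets, the polytopes $\Omega$ and $\Omega_+$ are fundamental domains for $I$ and $W\ltimes I$.

We use $\widehat f(\xi)=\int_\a f(x)e^{-i\langle x,\xi\rangle}dx$, with $dx$ and $d\xi$ normalized so that $\Lambda$ and $I$ have covolume $1$. Let $\tau_yf=f(\cdot-y)$, $wf=f\circ w^{-1}$ and
\[
\Alt f=|W|^{-1/2}\sum_{w\in W}\sgn(w)\,wf,\qquad \Delta_\mu=\Alt e^{-i\langle\mu,\cdot\rangle}.
\]
By the Weyl integration formula, Lebesgue measure on $\p$ can be normalized so that $\cM F=\varpi F|_\a$ is a unitary map from $L^2(\p)^K$ onto the space $L^2_-$ of alternating functions in $L^2(\a)$. We call
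\[
\cR=\cM^{-1}\Alt\colon L^2(\a)\to L^2(\p)^K
\]
the \emph{radial lift}. Fix an integer $a\geq2$. Both $\cM$ and $\cR$ intertwine the unitary dilations $Df=a^{n/2}f(a\,\cdot)$ on $\a$ and $DF=a^{\dim\p/2}F(a\,\cdot)$ on $\p$.

For $F\in L^2(\p)^K$, the Hankel transform $\cH F$ is the restriction to $\a$ of the (radial) Fourier transform of $F$. If $\cH F=\widehat f$ with $f\in L^2(\a)$, we call the $W$-invariant function $f$ the \emph{profile} of $F$. For integrable $F$, it is obtained by integrating $F$ along $\a^\perp$. The normalized generalized translates of $F$ are
\[
F_\mu(X)=|W|^{1/2}\varpi(\mu)\int_KF(X-k.\mu)\,dk\qquad(\mu\in\Gamma_+).
\]
Up to a common constant and a permutation of $\Gamma_+$, these are the functions $M_\lambda T^{(\lambda)}F$ of \cite{LR}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item We have $\widehat{\cM F_\mu}=\Delta_\mu\,\cH F$. If $F$ has the profile $f$, then $F_\mu=\cR\tau_\mu f$.
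\item A $W$-invariant $f\in L^2(\a)$ is the profile of some $F\in L^2(\p)^K$ if and only if $\varpi\widehat f\in L^2(\a)$. In this case $F=\mathrm{const}\cdot\cR(\varpi(\partial)f)$.
\item $\cR$ preserves compact support, the Sobolev classes $H^s$ $(s\geq0)$ and the Schwartz class.
\end{enumerate}
\end{lemma}

\begin{proof}
Harish-Chandra's formula \cite{HC} states that for some $c\neq0$,
\[
\int_Ke^{-i\langle k.x,\xi\rangle}dk=c\,\frac{\Delta_x(\xi)}{\varpi(x)\varpi(\xi)}\qquad(x,\xi\in\a).
\]
Hence $\varpi\,\cH F=c|W|^{1/2}\widehat{\cM F}$ and $\varpi\,\cH F_\mu=c|W|^{1/2}\Delta_\mu\cH F$. This gives (1) and (2). It also shows that, up to constants, $\cM$ preserves the $L^2$-norms of $|\cdot|^sF$ and of $|\cdot|^s\widehat F$. These norms characterize $H^s$ and the Schwartz class. The statement on supports is clear.
\end{proof}

Far inside the chamber the walls have no influence. Therefore an invariant operator is determined by its action on alternating functions.

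\begin{lemma}\label{far}
Let $J\geq0$, and let $Q$ be a bounded operator on $L^2(\a)$ commuting with $W\ltimes a^J\Lambda$. With $\lambda_k=2ka^J\rho$,
\[
\langle Qf,g\rangle=\lim_{k\to\infty}\langle Q\Alt\tau_{\lambda_k}f,\Alt\tau_{\lambda_k}g\rangle\qquad(f,g\in L^2(\a)).
\]
In particular, if $Q$ vanishes on $L^2_-$, then $Q=0$.
\end{lemma}

\begin{proof}
The scalar product on the right equals $\sum_w\sgn(w)\langle\tau_{\lambda_k-w\lambda_k}Qf,wg\rangle$. For $w\ne1$ we have $|\lambda_k-w\lambda_k|\to\infty$, so these terms tend to $0$.
\end{proof}

\section{Radial Multiresolution Analysis in $\p$}\label{mra}

The following definition is that of \cite{LR}, with $a$ in place of $2$.

\begin{definition}
A function $\Phi\in L^2(\p)^K$ is a \emph{radial scaling function} if $(\Phi_\mu)_{\mu\in\Gamma_+}$ is a Riesz basis of its closed span $\cV_0$, and the spaces $\cV_j=D^j\cV_0$ $(j\in\Z)$ are increasing, with trivial intersection and dense union in $L^2(\p)^K$. Then $(\cV_j)$ is a \emph{radial MRA}. We call $\Phi$ \emph{orthonormal} if the $\Phi_\mu$ are orthonormal.
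\end{definition}

\emph{Classical scaling functions} $\varphi\in L^2(\a)$ and their spaces $V_j$ are defined in the same way from $(\tau_\mu\varphi)_{\mu\in\Gamma}$. This means that $\tau_\rho\varphi$ is a scaling function for $\Lambda$ in the usual sense. We first extend the periodization argument of \cite{LR}, Prop.~3.3.

\begin{proposition}\label{gram}
Let $F^1,\dots,F^N\in L^2(\p)^K$. The family $(F^i_\mu)_{i,\,\mu\in\Gamma_+}$ is a Riesz sequence with bounds $c_1,c_2$ if and only if the $F^i$ have profiles $f^i$ and $(\tau_\mu f^i)_{i,\,\mu\in\Gamma}$ is a Riesz sequence with these bounds. In this case, $\cM$ maps the closed span of the first family onto the alternating part of the closed span of the second.
\end{proposition}

\begin{proof}
Consider the alternating functions $b$ with $b(\cdot+q)=\epsilon(q)b$ for $q\in I$ which are square integrable over $\Omega$. The $\Delta_\mu$, $\mu\in\Gamma_+$, form an orthonormal basis of this space, and $b$ can be prescribed freely on $\Omega_+$. Put
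\[
P_{ik}(\xi)=\sum_{q\in I}\cH F^i(\xi+q)\,\overline{\cH F^k(\xi+q)}.
\]
For a finite sum $b=\sum b_\mu\Delta_\mu$, Lemma \ref{basic} gives $\|\sum b_\mu F^i_\mu\|^2=\int_\Omega|b|^2P_{ii}$. An upper Riesz bound for this integral extends to all $b$ by Fatou's lemma, and so $P_{ii}\leq c_2$. Under either hypothesis, therefore, the profiles exist and $P=(P_{ik})$ is bounded and $W\ltimes I$-invariant. Now
\[
\Big\|\sum_{i,\mu} b^i_\mu F^i_\mu\Big\|^2=\int_\Omega\sum_{i,k}b^i\,\overline{b^k}\,P_{ik}.
\]
Thus the radial Riesz bounds are equivalent to $c_1\leq P\leq c_2$ a.e., which is also the classical criterion. Finally, $\Alt\tau_\mu f^i$ vanishes for $\mu$ on a wall, and changes only by a sign if $\mu$ is replaced by $w\mu$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{low}
Let $(\tau_\mu f^i)_{i\leq N,\,\mu\in\Gamma}$ be orthonormal with closed span $V$, and let $Q_j$ be the orthogonal projection onto $D^jV$. For each compact $C\subseteq\a\setminus\{0\}$ there is a summable sequence $(c_j)_{j\leq0}$ such that $\|Q_jf\|^2\leq c_j$ whenever $|\widehat f|\leq1_C$.
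\end{lemma}

\begin{proof}
For $g=D^{-j}f$ we have $|\widehat g|^2\leq a^{jn}1_{a^{-j}C}$. The $I$-periodization of this function is bounded uniformly in $j\leq0$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\|Q_jf\|^2=\sum_i\int_\Omega\Big|\sum_{q\in I}\epsilon(q)\,\widehat g(\xi+q)\overline{\widehat{f^i}(\xi+q)}\Big|^2d\xi\leq\mathrm{const}\sum_i\int_{a^{-j}C}|\widehat{f^i}|^2.
\]
The sets $a^{-j}C$ have bounded overlap.
\end{proof}

\begin{theorem}\label{transfer}
Passing to the profile is a bijection from the radial scaling functions onto the $W$-invariant classical scaling functions $\varphi$ with $\varpi\widehat\varphi\in L^2(\a)$. It preserves orthonormality in both directions.
\end{theorem}

\begin{proof}
By Lemma \ref{basic} and Proposition \ref{gram}, the Riesz conditions correspond, and $\cM\cV_j=V_j\cap L^2_-$. The projections $Q_j$ onto $V_j$ commute with $W$. Hence a classical MRA restricts to a radial one.

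Conversely, let $(\cV_j)$ be a radial MRA. For $j\geq 0$, the projection $Q_j$ commutes with $G$. As $(1-Q_1)Q_0$ vanishes on $L^2_-$, it is zero by Lemma \ref{far}. So the $V_j$ increase. The same lemma applies to $1-\lim_{j\to\infty}Q_j$ and shows that their union is dense. Their intersection is trivial by Lemma \ref{low}, applied to the orthonormalization of $\varphi$.
\end{proof}

Division of $\widehat\varphi$ by $(\sum_q|\widehat\varphi(\cdot+q)|^2)^{1/2}$ preserves the conditions of the theorem. Thus each radial MRA has an orthonormal scaling function.

\section{Orthonormal Wavelets and their Decay}\label{wav}

\begin{definition}
Functions $\Psi^1,\dots,\Psi^N\in L^2(\p)^K$ form a \emph{radial wavelet set} if $\{D^j\Psi^i_\mu:j\in\Z,\ i\leq N,\ \mu\in\Gamma_+\}$ is an orthonormal basis of $L^2(\p)^K$.
\end{definition}

\begin{proposition}\label{wtransfer}
The $\Psi^i$ form a radial wavelet set if and only if they have profiles $\psi^i$ and $\{D^j\tau_\mu\psi^i:j\in\Z,\ i\leq N,\ \mu\in\Gamma\}$ is an orthonormal basis of $L^2(\a)$.
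\end{proposition}

\begin{proof}
By Proposition \ref{gram} we may assume that the profiles exist and that the $\tau_\mu\psi^i$ are orthonormal. Define $Q_j$ as in Lemma \ref{low}. The two statements say that the $Q_j$ are mutually orthogonal with sum $1$, on $L^2_-$ and on $L^2(\a)$ respectively. So the second implies the first.

Assume the first. Lemma \ref{far} gives $Q_0Q_j=0$ for $j>0$, and by dilation all $Q_j$ are mutually orthogonal. Let $|\widehat f|\leq1_C$ with $C\subseteq\a\setminus\{0\}$ compact, and apply Lemma \ref{far} to $Q=1-\sum_{j\geq-J}Q_j$:
\[
\|Qf\|^2=\lim_{k\to\infty}\sum_{j<-J}\|\Alt Q_j\tau_{\lambda_k}f\|^2\leq|W|\sum_{j<-J}c_j.
\]
This tends to $0$ as $J\to\infty$, and such $f$ span a dense subspace.
\end{proof}

A \emph{filter} is a locally square integrable function $m$ on $\a$ with
\begin{equation}\label{filter}
m(\xi+aq)=\epsilon(q)^{a-1}m(\xi)\qquad(q\in I).
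\end{equation}
We recall the classical theory (\cite{Woj}, Ch.~5), shifted by $\rho$. An orthonormal classical scaling function satisfies $\widehat\varphi(\xi)=m_0(\xi)\widehat\varphi(\xi/a)$ with a unique filter $m_0$, and $\sum_{q\in I/aI}|m_0(\xi+q)|^2=1$ a.e. Suppose that $m_1,\dots,m_{a^n-1}$ are filters for which the matrix $(m_i(\xi+q))_{0\leq i<a^n,\,q\in I/aI}$ is unitary a.e., and put $\widehat{\psi^i}(\xi)=m_i(\xi)\widehat\varphi(\xi/a)$ for $i\geq 1$. Then the $\tau_\mu\psi^i$ form an orthonormal basis of $V_1\ominus V_0$. The next theorem extends \cite{LR}, Cor.~4.4, by the same method.

\begin{theorem}\label{exist}
Every radial MRA has a radial wavelet set $\Psi^1,\dots,\Psi^{a^n-1}$ such that the $\Psi^i_\mu$ form an orthonormal basis of $\cV_1\ominus\cV_0$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the profile of an orthonormal scaling function. Its filter $m_0$ is $W$-invariant. Fix representatives $q_1,\dots,q_{a^n}$ of $I/aI$. For $\xi\in\Omega_+$, complete the row $(m_0(\xi+q_l))_l$ measurably to a unitary matrix $(m_i(\xi+q_l))_{i,l}$. This defines the $m_i$ on $\bigcup_l(\Omega_++q_l)$, which is a fundamental domain for $W\ltimes aI$. Since $\epsilon$ is $W$-invariant, the $m_i$ extend uniquely to $W$-invariant filters.

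Moving $\xi$ by an element of $W\ltimes I$ only permutes the columns of the matrix and changes their signs. So it is unitary a.e. The resulting $\psi^i$ are $W$-invariant with $|\widehat{\psi^i}|\leq|\widehat\varphi(\cdot/a)|$. Hence they are profiles, and Proposition \ref{gram} finishes the proof.
\end{proof}

We now turn to the obstruction. Let the $\psi^i$ generate an orthonormal basis of $L^2(\a)$ as in Proposition \ref{wtransfer}. We need two known facts, which we apply to the wavelets $\tau_\rho\psi^i$. First, the dimension function
\[
\mathscr D(\xi)=\sum_{i=1}^N\sum_{j\geq1}\sum_{q\in I}\big|\widehat{\psi^i}(a^j(\xi+q))\big|^2
\]
is integer-valued a.e., with $\int_\Omega\mathscr D=N/(a^n-1)$; see \cite{BRS} or \cite{BR}, Sect.~3.4. Second, by \cite{Cal}, each $p\in I\setminus aI$ satisfies
\begin{equation}\label{tq}
\sum_{i=1}^N\sum_{j\geq0}\epsilon(p)^{a^j}\,\widehat{\psi^i}(a^j\eta)\,\overline{\widehat{\psi^i}(a^j(\eta+p))}=0\quad\text{for a.e. }\eta.
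\end{equation}

\begin{theorem}\label{BL}
A radial wavelet set with
\[
t(R):=\sum_{i=1}^N\int_{|X|>R}|\Psi^i(X)|^2dX=o(1/R)\qquad(R\to\infty)
\]
exists if and only if $K\cong SO(3)$ and $a=2$.
\end{theorem}

\begin{proof}
For $SO(3)$ we may identify $\Gamma$ with $\frac12+\Z$. Meyer's wavelet is an even Schwartz function shifted by $\frac12$ (\cite{Dau}, Sect.~4.2). By Proposition \ref{wtransfer} it yields a radial wavelet in the Schwartz class.

Conversely, assume $t(R)=o(1/R)$. For $\kappa\in\{1,2\}$ consider the $\ell^2$-valued function
\[
\bF_\kappa(\xi)=\big(\widehat{\psi^i}(a^j(\xi+q))\big)_{i\leq N,\ j\geq1,\ q\in\kappa^{-1}I}.
\]
Call $\xi$ \emph{$\kappa$-regular} if $\kappa\langle\beta,\xi\rangle\notin2\pi\Z$ for all roots $\beta$. We shall see that $\bF_\kappa$ is too regular to have a jump near such a point, while $W$-invariance forces one.

\emph{Step 1. On each sufficiently small ball $C$ about a $\kappa$-regular point,}
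\begin{equation}\label{small}
\int_C\|\bF_\kappa(\xi+z)-\bF_\kappa(\xi)\|^2d\xi=o(|z|)\qquad(z\to0).
\end{equation}
The function $u^i=\varpi\widehat{\psi^i}$ is a constant multiple of $\widehat{\cM\Psi^i}$. By Plancherel's theorem and the bound $|e^{i\langle x,z\rangle}-1|^2\leq4\min(1,|x|^2|z|^2)$,
\[
\omega(z):=\sum_i\|u^i(\cdot+z)-u^i\|^2\leq\mathrm{const}\cdot|z|^2\int_0^{1/|z|}R\,t(R)\,dR.
\]
So $\omega(z)/|z|$ is bounded and tends to $0$ with $z$. Now $\widehat{\psi^i}(a^j\eta)=a^{-j|\Sigma_+|}u^i(a^j\eta)/\varpi(\eta)$. The balls $C+q$, $q\in\kappa^{-1}I$, are disjoint and keep a fixed positive distance from the walls. Hence $1/\varpi$ and its gradient are uniformly bounded near them. The integral in \eqref{small} is therefore at most
\[
\mathrm{const}\sum_{j\geq1}a^{-j\dim\p}\big(\omega(a^jz)+|z|^2\big).
\]
Since $\dim\p\geq3$, this is $o(|z|)$ by dominated convergence.

\emph{Step 2. We have $\mathscr D=N/(a^n-1)$ a.e.} As $\mathscr D=\|\bF_1\|^2$ is integer-valued, the indicator $\chi$ of a set $\{\mathscr D\leq k\}$ is a Lipschitz function of $\bF_1$. Near $1$-regular points, \eqref{small} gives
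\[
\int_C|\chi(\cdot+z)-\chi|=\int_C|\chi(\cdot+z)-\chi|^2=o(|z|).
\]
So the distributional gradient of $\chi$ vanishes there. Thus $\mathscr D$ is constant on each component of the $1$-regular set. These components are the alcoves. They are permuted transitively by the affine Weyl group, which lies in $W\ltimes I$ and hence preserves $\mathscr D$. So $\mathscr D$ is constant and equals its mean.

\emph{Step 3. A reflection identity.} Fix a simple root $\alpha$ with reflection $s$. Note that $2\pi\alpha^\vee\in I$ and $\epsilon(2\pi\alpha^\vee)=1$. There are two cases.
\begin{itemize}
\item[(a)] If $2\pi\alpha^\vee\notin aI$, put $\kappa=1$ and $p_0=2\pi\alpha^\vee$.
\item[(b)] If $2\pi\alpha^\vee\in aI$, pairing with $\alpha$ shows $a=2$. Put $\kappa=2$ and $p_0=\pi\alpha^\vee\in I$. Here $\epsilon(p_0)=-1$.
\end{itemize}
For $q\in\kappa^{-1}I$ let $p=p_0+a(sq-q)$. Then $p\in p_0+2\pi\Z\alpha^\vee$, so $p\in I$ and $\epsilon(p)=\epsilon(p_0)$. Moreover $p\notin aI$: in case (a) because $p\in p_0+aI$, and in case (b) because $\epsilon(p)=-1$.

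The map $\xi^*=s\xi-p_0/a$ is the reflection in the hyperplane
\[
H=\{\xi:\kappa\langle\alpha,\xi\rangle=-2\pi/a\}.
\]
For $\eta=a(\xi+q)$ we have $s(\eta+p)=a(\xi^*+q)$. We insert this into \eqref{tq}, use the $W$-invariance of $\psi^i$, and sum over $q$. The result is
\begin{equation}\label{orth}
\langle E\,\bF_\kappa(\xi),\bF_\kappa(\xi^*)\rangle=0\quad\text{a.e.},
\end{equation}
where $E$ multiplies the entries with index $j$ by $\epsilon(p_0)^{a^{j-1}}$.

In case (a), $E=1$ and $\langle E\bF_1,\bF_1\rangle=\|\bF_1\|^2=N/(a^n-1)$. In case (b), the entries with $j=1$ have square sum $N$, by orthonormality of the translates. The other entries have square sum $\mathscr D(2\xi)$. So $\|\bF_2\|$ is constant and
\[
\langle E\bF_2,\bF_2\rangle=\frac N{2^n-1}-N.
\]
This vanishes only for $n=1$. Then $K\cong SO(3)$, because $\epsilon(p_0)=-1$ means $\rho\notin\Lambda$. Outside this exceptional case, \eqref{orth} and the Cauchy--Schwarz inequality give a constant $c>0$ with
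\begin{equation}\label{jump}
\|\bF_\kappa(\xi)-\bF_\kappa(\xi^*)\|\geq c\quad\text{a.e.}
\end{equation}

\emph{Step 4. The contradiction.} A generic point of $H$ is $\kappa$-regular, because $2\pi/a\notin2\pi\Z$ and the roots other than $\pm\alpha$ are non-constant on $H$. Near such a point use orthogonal coordinates $(y,v)\in H\times\R$. By \eqref{jump},
\[
c^2\leq2\|\bF_\kappa(y,v)-\bF_\kappa(y,v')\|^2+2\|\bF_\kappa(y,-v)-\bF_\kappa(y,v')\|^2\quad\text{a.e.}
\]
Integrate over $|v|,|v'|<\delta$ and over a small fixed ball in $H$. The left side gives a positive multiple of $\delta^2$. By \eqref{small}, the right side gives $o(\delta^2)$.
\end{proof}

The obstruction also affects the basis functions themselves.

\begin{corollary}
Unless $K\cong SO(3)$ and $a=2$, the functions $\Psi^1_\rho,\dots,\Psi^N_\rho$ of a radial wavelet set are neither all compactly supported nor all in the Schwartz class.
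\end{corollary}

\begin{proof}
By Weyl's denominator formula, $\cM\Psi^i_\rho$ is a non-zero multiple of a translate of $\prod_{\alpha\in\Sigma_+}(1-\tau_\alpha)\psi^i$. If $g\in L^2(\a)$ and $u=(1-\tau_\alpha)g$, then $g=\sum_{k\geq0}\tau_{k\alpha}u=-\sum_{k<0}\tau_{k\alpha}u$ weakly. Use the first series where $\langle\alpha,x\rangle\leq0$ and the second elsewhere. This shows that $g$ inherits either property from $u$. So $\psi^i$, and by Lemma \ref{basic} also $\Psi^i$, inherit it from $\Psi^i_\rho$. Now apply Theorem \ref{BL}.
\end{proof}

\section{Construction of Localized Scaling Functions and Wavelets}\label{constr}

We begin with Meyer's construction, carried out on the cell $\Omega$.

\begin{theorem}\label{meyer}
For all $K$ and $a\geq2$ there is an orthonormal radial scaling function in the Schwartz class. Its filter $m$ is smooth and real, with $m(0)=1$ and
\begin{equation}\label{contract}
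m(\xi)\neq0\ \Longrightarrow\ d(\xi/a)\leq\tfrac34\,d(\xi).
\end{equation}
Its MRA has a radial wavelet set with $t(R)=O(1/R)$. Thus Theorem \ref{BL} is sharp.
\end{theorem}

\begin{proof}
Choose a smooth $W$-invariant $\chi\geq0$ which is positive on $\Omega$ and supported in $\frac65\Omega$. Put
\[
\widehat\varphi=\chi\Big(\sum_{q\in I}\chi(\cdot+q)^2\Big)^{-1/2},\qquad m=\sum_{q\in I}\epsilon(q)^{a-1}\widehat\varphi(\cdot+aq).
\]
The $\tau_\mu\varphi$ are orthonormal. In the norm $\|\cdot\|_\Omega$ with unit ball $\Omega$, each $q\in I\setminus\{0\}$ has length at least $2$. Hence $\widehat\varphi=1$ on $\frac35\Omega$. Moreover, $\widehat\varphi(\xi/a)\neq0$ implies $\|\xi+aq\|_\Omega\geq\frac45a>\frac65$ for $q\ne0$. Therefore
\[
m(\xi)\widehat\varphi(\xi/a)=\widehat\varphi(\xi)\widehat\varphi(\xi/a)=\widehat\varphi(\xi),
\]
and the $V_j$ increase. Their intersection is trivial by Lemma \ref{low}. The closure of their union is translation invariant, and it is all of $L^2(\a)$ because $\widehat\varphi\neq0$ near $0$. Theorem \ref{transfer} and Lemma \ref{basic} now give the first assertion.

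For $\xi\in\frac65\Omega$ we have $d(\xi)\geq d(\frac56\xi)-\frac16|\xi|=\frac23|\xi|$ and $d(\xi/a)\leq\frac12|\xi|$. This proves \eqref{contract}, since both sides of that inequality are $aI$-periodic.

Vector bundles over $\a$ are trivial, so the completion in the proof of Theorem \ref{exist} can be chosen smooth on the closed polytope $\Omega_+$. Then $u^i=\varpi\widehat{\psi^i}$ is a finite sum of smooth functions multiplied by indicators of polytopes. Hence $\|u^i(\cdot+z)-u^i\|^2=O(|z|)$. For $|x|\geq R$, the mean of $|e^{i\langle x,z\rangle}-1|^2$ over $|z|\leq1/R$ is bounded below by a positive constant. Plancherel's theorem gives $t(R)=O(1/R)$.
\end{proof}

The formula $F_\mu=\cR\tau_\mu f$ makes sense for functions $f$ which are not $W$-invariant. This suggests the following notion, which is related to the folding of wavelets on an interval (cf.\ \cite{CDV}). We put $\Gamma_1=a^{-1}\Gamma$.

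\begin{definition}
A \emph{folded wavelet basis} for a radial MRA is an orthonormal basis of $\cV_1\ominus\cV_0$ of the form
\[
\{\cR\tau_yg:\ y\in(\Gamma\cup\Gamma_1)\cap\overline{\a_+},\ g\in\mathcal B_y\}.
\]
Here $\mathcal B_y\subseteq L^2(\a)$ is a finite, possibly empty set which depends only on the coset $y+\Lambda$ and the stabilizer $W_y$.
\end{definition}

Only finitely many \emph{generators} $g$ occur, and the dilates of a folded wavelet basis form an orthonormal basis of $L^2(\p)^K$.

We shall work with matrices $B=(B(x,y))$ whose rows and columns are each indexed by $\Gamma$ or $\Gamma_1$. \emph{All matrices are assumed to be $G$-invariant}, i.e.\ $B(gx,gy)=B(x,y)$. For $L\in\N$ put
\[
\|B\|_L=\sum_{y\bmod\Lambda}\ \sum_x|B(x,y)|(1+|x-y|)^L.
\]
These norms are submultiplicative and invariant under adjoints. We call $B$ \emph{smooth} if they are all finite, and \emph{local} if $B(x,y)=0$ for large $|x-y|$. Let $\cA$ be the algebra of local matrices on $\Gamma_1$, and let the Banach algebra $\cA_L$ be its completion under $\|\cdot\|_L$.

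Smooth matrices on $\Gamma$ are convolution operators. We identify them with their symbols, the smooth $W\ltimes I$-invariant functions on $\a$. Smooth matrices $S\colon\ell^2(\Gamma)\to\ell^2(\Gamma_1)$ correspond to the smooth $W$-invariant filters via
\[
m_S(\xi)=a^{-n/2}\sum_{x\in\Gamma_1}S(x,\rho)\,e^{-i\langle x-\rho,\xi\rangle}.
\]
We have $m_{Su}=m_Su$ for symbols $u$. Orthogonality of the characters of $I/aI$ gives
\begin{equation}\label{symb}
S^*S'=\sum_{q\in I/aI}(\overline{m_S}\,m_{S'})(\cdot+q).
\end{equation}
The two-scale relation with filter $m_S$ reads $\tau_\mu\varphi=\sum_xS(x,\mu)\,\tau_xD\varphi$.

Let $O$ be the set of shortest vectors in $\Gamma_1-\rho$, which is a coset of $a^{-1}\Lambda$. It is invariant under $W$ and $-1$, and $O=\{0\}$ if $(a-1)\rho\in\Lambda$. The sets $\mu+O\subseteq\Gamma_1$, $\mu\in\Gamma$, are disjoint. Indeed, if $\nu$ and $\nu+\lambda$ belonged to $O$ with $0\neq\lambda\in\Lambda$, then $\nu+\lambda/a$ would be shorter. Hence
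\[
S_0\delta_\mu=|O|^{-1/2}\,1_{\mu+O}
\]
defines a local isometry with real filter. Put $\mathsf e=S_0S_0^*\in\cA$.

\begin{lemma}\label{fold}
Let $\varphi$ be the profile of an orthonormal radial scaling function with filter $m_S$. Suppose that $U$ is a smooth unitary matrix on $\Gamma_1$ which maps the range of $S_0$ onto that of $S$. Then there is a folded wavelet basis whose generators are translates of functions $\sum_x(Uc)(x)\,\tau_xD\varphi$, with finitely supported $c\in\ker S_0^*$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of $\Gamma$ and $\Gamma_1\setminus(\Gamma+O)$. It is disjoint, since either $O=\{0\}$ or $\Gamma\cap\Gamma_1=\emptyset$. For $y\in\Gamma$ let $C_y$ be the space of functions on $y+O$ with sum zero. For the other $y\in Y$ let $C_y=\C\delta_y$. Then $\ker S_0^*=\bigoplus_{y}C_y$ and $gC_y=C_{gy}$ for $g\in G$.

The map $\Xi\colon\delta_x\mapsto\tau_xD\varphi$ is a $G$-equivariant unitary from $\ell^2(\Gamma_1)$ onto $V_1$, and it takes the range of $S$ to $V_0$. Therefore $V_1\ominus V_0=\bigoplus_y\Xi UC_y$. Let $C_y^-$ be the subspace of $C_y$ on which $W_y$ acts by the sign character. Then the alternating part of $V_1\ominus V_0$ is
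\[
\bigoplus_{y\in Y\cap\overline{\a_+}}\Alt(\Xi UC_y^-),
\]
and $|W_y|^{-1/2}\Alt$ is isometric on $\Xi UC_y^-$. The space $\tau_{-y}\Xi UC_y^-$ depends only on $y+\Lambda$ and $W_y$. We take for $\mathcal B_y$ an orthonormal basis of it, multiplied by $|W_y|^{-1/2}$, and put $\mathcal B_y=\emptyset$ for $y\notin Y$.
\end{proof}

We call a matrix $Z$ \emph{off-diagonal} if $Z=B-B^*$ with $B=(1-\mathsf e)B\,\mathsf e$.

\begin{lemma}\label{rot}
Let $S\colon\ell^2(\Gamma)\to\ell^2(\Gamma_1)$ be a smooth isometry and $v=S_0^*S$.
\begin{enumerate}
\item If $v$ has no zeros, then $\exp(Z)S_0=S\,\overline v/|v|$ for some smooth off-diagonal $Z$.
\item If $v$ is real, then $\exp(Z_1)\exp(Z_2)S_0=Su$ for some smooth off-diagonal $Z_1,Z_2$ and some smooth symbol $u$ with $|u|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After replacing $S$ by $S\overline v/|v|$, we have $v=\cos\vartheta$ with $0\leq\vartheta<\pi/2$. The quotient $\vartheta/\sin\vartheta$ is a smooth function of $v$. So
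\[
\Theta=(S-S_0v)\,\frac{\vartheta}{\sin\vartheta}
\]
is smooth, with $S_0^*\Theta=0$ and $\Theta^*\Theta=\vartheta^2$. The off-diagonal matrix $Z=\Theta S_0^*-S_0\Theta^*$ satisfies $ZS_0=\Theta$ and $Z\Theta=-S_0\vartheta^2$. Hence $\exp(Z)S_0=S_0\cos\vartheta+\Theta\,\vartheta^{-1}\sin\vartheta=S$.

(2) The matrix $S'=(S_0+iS)/\sqrt2$ is an isometry, and $S_0^*S'=(1+iv)/\sqrt2$ has no zeros. By (1), $\exp(Z_1)S_0=S'u_1$ with $|u_1|=1$. Then $S_0^*\exp(-Z_1)S=\overline{u_1}(v-i)/\sqrt2$ has no zeros either. Apply (1) to $\exp(-Z_1)S$.
\end{proof}

For compact support we must replace these exponentials by local unitaries. Let $h=1+\max_{\beta\in\Sigma_+}\langle\rho,\beta^\vee\rangle$ be the largest Coxeter number of a simple factor of $K$. The condition $a>h$ enters only through the following lemma.

\begin{lemma}\label{free}
If $a>h$, then $x_0=\rho/a\in\Gamma_1$ has trivial stabilizer in $G$, and $x_0\notin\Gamma+O$.
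\end{lemma}

\begin{proof}
For $w\neq1$ there is a simple root $\alpha$ with $w^{-1}\alpha$ negative. Then $\langle\rho-w\rho,\alpha^\vee\rangle$ lies in $[2,h]$, so $\rho-w\rho\notin a\Lambda$. This is the first assertion.

Suppose that $x_0=\mu+\nu$ with $\mu\in\Gamma$ and $\nu\in O$. For each simple $\alpha$, the inequalities $|\nu\pm\alpha/a|\geq|\nu|$ give $|\langle a\nu,\alpha^\vee\rangle|\leq1$. Hence the integer $\langle\mu,\alpha^\vee\rangle$ has modulus at most $2/a<1$. So $\mu$ is orthogonal to all roots, and $|\nu|^2=|x_0|^2+|\mu|^2>0$. Thus $O\neq\{0\}$, which means that $a$ is even and $\rho\notin\Lambda$. But then $\mu\neq0$ and $\Gamma_1-\rho=\Gamma_1$. So $x_0$ is an element of $\Gamma_1-\rho$ shorter than $\nu$, a contradiction.
\end{proof}

Let $\mathcal E$ be the set of skew-adjoint elements of $\cA$ with finite spectrum, and let $\g$ be its real linear span. For $Z\in\mathcal E$, the unitary $\exp(tZ)$ is a polynomial in $Z$ whose degree is bounded independently of $t\in\R$. In particular, it is local.

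\begin{lemma}\label{lie}
The space $\g$ is a Lie algebra. If $a>h$, it contains all local off-diagonal matrices.
\end{lemma}

\begin{proof}
For $Z,Z'\in\mathcal E$, the curve $\exp(tZ)Z'\exp(-tZ)$ lies in $\mathcal E$ and spans a finite-dimensional space. This space contains the derivative $[Z,Z']$. So $\g$ is a Lie algebra.

For $x,y\in\Gamma_1$ let $E_{yx}=\sum_{g\in G}\langle\,\cdot\,,\delta_{gx}\rangle\,\delta_{gy}$. These matrices span $\cA$, and $E_{yy}$ is $|G_y|$ times the projection onto $\ell^2(Gy)$. Since $x_0$ has trivial stabilizer,
\begin{equation}\label{full}
E_{yx_0}E_{x_0z}=E_{yz}\qquad(y,z\in\Gamma_1).
\end{equation}
Let $\mathsf p=E_{x_0x_0}$ be the projection onto $\ell^2(Gx_0)$. For $y\notin Gx_0$ and $\zeta\in\C$, the matrix $B=\zeta E_{yx_0}$ satisfies $B^2=0$ and $BB^*B=|\zeta|^2|G_y|B$. So $Z=B-B^*$ satisfies $Z^3=-|\zeta|^2|G_y|Z$ and belongs to $\mathcal E$. Consequently,
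\begin{equation}\label{corner}
B-B^*\in\g\quad\text{for all }B\in(1-\mathsf p)\cA\mathsf p\ \text{ and all }B\in\mathsf p\cA(1-\mathsf p).
\end{equation}
By Lemma \ref{free}, $\mathsf p\mathsf e=0$. With $\mathsf f=1-\mathsf p-\mathsf e$ we have $(1-\mathsf e)\cA\mathsf e=\mathsf p\cA\mathsf e+\mathsf f\cA\mathsf e$. The first summand is covered by \eqref{corner}. By \eqref{full}, the second is spanned by products $BC$ with $B\in\mathsf f\cA\mathsf p$ and $C\in\mathsf p\cA\mathsf e$. For these,
\[
BC-(BC)^*=[B-B^*,\,C-C^*]\in\g.\qedhere
\]
\end{proof}

To $B\in\cA_L$ we attach the $a^n\times a^n$ matrix function
\[
\sigma_B(\xi)_{x+\Lambda,\,y+\Lambda}=\sum_{x'\in x+\Lambda}B(x',y)\,e^{-i\langle x'-y,\xi\rangle}.
\]
Then $\sigma_{BC}=\sigma_B\sigma_C$, and the partial derivatives of order at most $L$ of the entries are bounded by $\|B\|_L$. Let $\jet B$ be the Taylor expansion of $\sigma_B$ at $0$ modulo terms of degree $\geq L$. This defines a continuous homomorphism from $\cA_L$ into a finite-dimensional algebra $\mathcal J$.

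For $q\in I$, the number $m_{BS_0}(\xi+q)$ is a linear combination of the entries of $\sigma_B(\xi)$ with bounded coefficients. So Taylor's theorem gives
\begin{equation}\label{taylor}
\jet B=0\ \Longrightarrow\ |m_{BS_0}|\leq\mathrm{const}\cdot\|B\|_L\,d^L.
\end{equation}

\begin{lemma}\label{approx}
Let $Z$ lie in the closure of $\g$ in $\cA_L$. Then $\exp Z$ is a limit in $\cA_L$ of local unitaries which have the same jet as $\exp Z$.
\end{lemma}

\begin{proof}
The real Lie algebra $\mathfrak h=\jet\g$ is finite-dimensional, so it contains $\jet Z$. Let $\mathbf H$ be the connected Lie subgroup of $\mathcal J^\times$ with Lie algebra $\mathfrak h$, equipped with its Lie group topology. Let $\mathcal G$ be the group generated by $\exp\mathcal E$. It consists of local unitaries, and $\jet\mathcal G\subseteq\mathbf H$.

Consider the closure of $\{(V,\jet V):V\in\mathcal G\}$ in $\cA_L\times\mathbf H$. The Lie product formula
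\[
\exp(Y_1+\dots+Y_l)=\lim_{k\to\infty}\big(\exp(Y_1/k)\cdots\exp(Y_l/k)\big)^k
\]
holds both in $\cA_L$ and in $\mathbf H$. So the closure contains $(\exp Y,\exp\jet Y)$ for all $Y\in\g$, and by continuity also for $Y=Z$. Thus there are $V_k\in\mathcal G$ with $V_k\to\exp Z$ in $\cA_L$ and $\jet(V_k^{-1}\exp Z)\to1$ in $\mathbf H$.

Now choose $Y_1,\dots,Y_l\in\mathcal E$ whose jets form a basis of $\mathfrak h$, and put $V(t)=\prod_i\exp(t_iY_i)\in\mathcal G$. The map $t\mapsto\jet V(t)$ is a local diffeomorphism from $\R^l$ to $\mathbf H$ at $0$. For large $k$ we therefore have $\jet(V_k^{-1}\exp Z)=\jet V(t^{(k)})$ with $t^{(k)}\to0$. The unitaries $V_kV(t^{(k)})$ have the required properties.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a compact, connected, non-abelian Lie group.
\begin{enumerate}
\item For every integer $a\geq2$ there is an orthonormal radial scaling function in the Schwartz class whose MRA has a folded wavelet basis with Schwartz generators. The basis consists of Schwartz functions on $\p$.
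\item For every integer $a>h$ and every $r\in\N$ there is an orthonormal radial scaling function in $C_c^r(\p)$ whose MRA has a folded wavelet basis with generators in $C_c^r(\a)$. The basis consists of functions in $C_c^r(\p)$ which are orthogonal to all polynomials of degree at most $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m=m_S$ be the filter of Theorem \ref{meyer}. By \eqref{symb}, $S$ is an isometry and $S_0^*S$ is real. Lemma \ref{rot} provides a smooth unitary $U=\exp(Z_1)\exp(Z_2)$ with $US_0=Su$ and $|u|=1$. Now (1) follows from Lemmas \ref{fold} and \ref{basic}.

For (2), fix $L$ so large that $\gamma:=L\log_a\frac54>r+\dim\p$.

\emph{Step 1. The filter.} Write $Z_i=B_i-B_i^*$ with smooth $B_i=(1-\mathsf e)B_i\mathsf e$. Truncate $B_i$, and multiply by $1-\mathsf e$ on the left and by $\mathsf e$ on the right. This shows that $Z_i$ is a limit in $\cA_L$ of local off-diagonal matrices. By Lemmas \ref{lie} and \ref{approx}, there are local unitaries $\widetilde U$ with $\jet\widetilde U=\jet U$ and $\|\widetilde U-U\|_L$ arbitrarily small.

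Let $\widetilde m$ be the filter of the local isometry $\widetilde S=\overline{u(0)}\,\widetilde US_0$. It is a $W$-invariant trigonometric polynomial with
\begin{equation}\label{qmf}
\sum_{q\in I/aI}|\widetilde m(\xi+q)|^2=1.
\end{equation}
By \eqref{taylor}, for any given $\eta>0$ we can achieve $|\widetilde m-\overline{u(0)}\,u\,m|\leq\eta\,d^L$. In particular, $\widetilde m(0)=1$. Choose $\eta$ with $(\frac34)^L+\eta\max d^L\leq(\frac45)^L$. Then \eqref{contract} and $|m|\leq1$ yield
\begin{equation}\label{key}
|\widetilde m(\xi)|\,d(\xi/a)^L\leq\big(\tfrac45\big)^Ld(\xi)^L\qquad(\xi\in\a).
\end{equation}

\emph{Step 2. Smoothness and support.} Put $\Pi_J(\xi)=\prod_{j=0}^{J-1}\widetilde m(a^{-j}\xi)$. These products converge locally uniformly to a continuous function $\Pi$ with $\Pi(0)=1$, and $|\Pi_J|\leq1$ decreases with $J$. They are Fourier transforms of measures supported in one fixed ball. So $\Pi$ is the Fourier transform of a compactly supported, $W$-invariant distribution $\phi$.

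Iteration of \eqref{key} gives
\[
|\Pi_J(\xi)|\,d(a^{-J}\xi)^L\leq\big(\tfrac45\big)^{JL}d(\xi)^L.
\]
Let $J(\xi)$ be the least $J\geq0$ with $a^{-J}\xi\in\Omega$. If $J(\xi)\geq1$, then $a^{-J(\xi)}\xi$ lies in $\Omega\setminus a^{-1}\Omega$, where $d$ is bounded away from $0$. Since $|\xi|\leq\mathrm{const}\cdot a^{J(\xi)}$ and $d$ is bounded,
\begin{equation}\label{decay}
|\Pi_J(\xi)|\leq\mathrm{const}\cdot(1+|\xi|)^{-\gamma}\qquad\text{for all }J\geq J(\xi).
\end{equation}
Hence $\phi\in H^s(\a)$ for all $s<\gamma-n/2$.

\emph{Step 3. Orthonormality.} The functions $f_J=1_{a^J\Omega}\,\Pi_J$ satisfy $f_0=1_\Omega$ and $f_{J+1}(\xi)=\widetilde m(\xi)f_J(\xi/a)$. By \eqref{qmf} and induction, $\sum_{q\in I}|f_J(\cdot+q)|^2=1$ a.e. Equivalently,
\[
\int_\a|f_J(\xi)|^2e^{i\langle\lambda,\xi\rangle}d\xi=\delta_{\lambda,0}\qquad(\lambda\in\Lambda).
\]
If $f_J(\xi)\neq0$, then $J\geq J(\xi)$. So \eqref{decay} permits dominated convergence, and the $\tau_\mu\phi$ are orthonormal. Moreover, $\widehat\phi(\xi)=\widetilde m(\xi)\widehat\phi(\xi/a)$. As in Theorem \ref{meyer}, $\phi$ is the profile of an orthonormal radial scaling function $\Phi$.

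\emph{Step 4. The wavelets.} Apply Lemma \ref{fold} with $\widetilde U$. The generators are finite linear combinations of translates of $D\phi$. By Lemma \ref{basic}, the basis functions and $\Phi$ are compactly supported and lie in $H^s(\p)$ for
\[
s<\gamma-\tfrac n2-|\Sigma_+|=\gamma-\tfrac12\dim\p.
\]
By Sobolev's embedding theorem and the choice of $\gamma$, they are of class $C^r$, and so are the generators.

Each generator has a translate $g$ with $\tau_\rho g\in V_1\ominus V_0$. Thus $\widehat g(\xi)=b(\xi)\widehat\phi(\xi/a)$, where $b$ is a trigonometric polynomial with $\sum_{q\in I/aI}(b\,\overline{\widetilde m})(\xi+q)=0$. By \eqref{key}, $\widetilde m(\xi+q)=O(|\xi|^L)$ for $q\in I\setminus aI$. Hence $\widehat g(\xi)=O(|\xi|^L)$, and $g$ is orthogonal to the polynomials of degree less than $L$. Let $P$ be a polynomial on $\p$ of degree at most $r$, with $K$-average $P^\natural$. Since $r+|\Sigma_+|<L$,
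\[
\int_\p(\cR\tau_yg)\,P=\int_\a(\Alt\tau_yg)\,\varpi P^\natural=0\qquad(y\in\a).\qedhere
\]
\end{proof}

Part (2) needs some restriction on $a$. The following standard argument applies for instance to $Sp(n)$, $G_2$, $F_4$, $E_8$, and to $SU(2)$, where $h=2$. For real-valued functions in rank one, the statement is in \cite{RR}.

\begin{proposition}
If $a=2$, $-1\in W$ and $\rho\in\Lambda$, then no orthonormal radial scaling function has compact support.
\end{proposition}

\begin{proof}
The profile would have compact support. So $\varphi=\sum_{x\in\Lambda/2}c(x)\,\tau_xD\varphi$ with $c$ even and finitely supported. If $x$ is a longest vector in the support of $c$, then $\langle\varphi,\tau_{2x}\varphi\rangle=|c(x)|^2\ne0$. Hence $x=0$. But $D$ has no eigenvectors.
\end{proof}

\begin{example}
For $K=U(n)$, compact support is possible for $a=2$ as well, because the lattice $\Lambda=\Z^n$ allows tensor products. Let $u_0,u_1$ be a sufficiently smooth Daubechies scaling function and its wavelet. As in \cite{LR}, Thm.~5.1, the product $\prod_iu_0(x_i+\frac{n-1}2)$ is the profile of an orthonormal radial scaling function. In terms of the eigenvalues $x_i$ of a Hermitian matrix, a folded wavelet basis is given by the usual Slater determinants:
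\[
\frac{\det\big(u_{\varepsilon_l}(x_i-k_l)\big)_{1\leq i,l\leq n}}{\sqrt{n!}\,\prod_{i<l}(x_i-x_l)}.
\]
Here the pairs $(k_l,\varepsilon_l)\in\Z\times\{0,1\}$ decrease strictly in lexicographic order, and not all $\varepsilon_l$ vanish.
\end{example}

\section{Appendix: General Dilation Matrices}\label{app}

When $K$ is a torus, every function is radial, and any expansive integer matrix $A$ can serve as dilation. For such $A$, Bownik constructed rapidly decreasing wavelets of any finite smoothness \cite{Bow1}, and later band-limited Schwartz wavelets \cite{Bow2}. Smooth compactly supported orthonormal wavelets are known for special matrices, see e.g.\ \cite{BWb} and the survey \cite{BR}. We know of no earlier proof of the general case.

\begin{theorem}
Let $A$ be an integer $n\times n$ matrix whose eigenvalues have modulus greater than $1$, and let $r\in\N$. Then $L^2(\R^n)$ has an MRA for $(A,\Z^n)$ with an orthonormal scaling function and $|\det A|-1$ orthonormal wavelets, all of which are real-valued and belong to $C_c^r(\R^n)$.
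\end{theorem}

\begin{proof}
We use Section \ref{constr} with $W=\{1\}$, $\rho=0$, $\Gamma=\Lambda=\Z^n$, $\Gamma_1=A^{-1}\Z^n$ and $O=\{0\}$. The dilation is $Df=|\det A|^{1/2}f(A\,\cdot)$. The number $a^n$ becomes $|\det A|$, and on the frequency side $a$ becomes $M=A^{t}$. We define $d$ and $\Omega$ by the Euclidean norm $|\xi|^2=\sum_{j\geq0}\|M^{-j}\xi\|_2^2$, for which $|M^{-1}\xi|\leq c_0|\xi|$ with some $c_0<1$.

Choose $\varepsilon\in\,]0,1[$ and $c_2$ such that $c_1:=c_0\frac{1+\varepsilon}{1-\varepsilon}<c_2<1$. Let $\chi\geq0$ be smooth, even, positive on $\Omega$ and supported in $(1+\varepsilon)\Omega$. Put
\[
\chi_1=\sum_{q\in I}\chi(\cdot+Mq),\qquad m=\chi_1\Big(\sum_{q\in I/MI}\chi_1(\cdot+q)^2\Big)^{-1/2}.
\]
Then $m$ is the filter of a smooth isometry $S$ with real entries, and $m(0)=1$. On $(1+\varepsilon)\Omega$ we have $d(\xi)\geq\frac{1-\varepsilon}{1+\varepsilon}|\xi|$. So $m(\xi)\neq0$ implies $d(M^{-1}\xi)\leq c_1d(\xi)$, which replaces \eqref{contract}.

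The symbol $S_0^*S=|\det A|^{-1/2}\sum_{q\in I/MI}m(\cdot+q)$ is even and strictly positive. Thus Lemma \ref{rot}(1) gives $S=\exp(Z)S_0$, where $Z$ has real entries. Any $x_0\in\Gamma_1\setminus\Lambda$ has the two properties in Lemma \ref{free}. The proofs of Lemmas \ref{lie} and \ref{approx} therefore apply, and they are unchanged if only real matrices are admitted. Step 1 in the proof of Theorem \ref{main} yields a real local unitary $\widetilde U$ such that the filter $\widetilde m$ of $\widetilde US_0$ satisfies \eqref{qmf}, $\widetilde m(0)=1$ and
\[
|\widetilde m(\xi)|\,d(M^{-1}\xi)^L\leq c_2^L\,d(\xi)^L.
\]
In Step 2 we now have $|\xi|\leq\mathrm{const}\cdot\|M\|^{J(\xi)}$. So \eqref{decay} holds with $\gamma=L\log(1/c_2)/\log\|M\|$, and we take $L$ so large that $\gamma>n+r$. Steps 2 and 3 give a real orthonormal scaling function $\phi\in C_c^r(\R^n)$. Since $\widetilde U$ is unitary, the functions
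\[
\sum_{x\in\Gamma_1}\widetilde U(x,y)\,\tau_xD\phi\qquad(y\in\Gamma_1\setminus\Lambda)
\]
form an orthonormal basis of $V_1\ominus V_0$. They are the $\Z^n$-translates of $|\det A|-1$ real functions in $C_c^r(\R^n)$.
\end{proof}

\end{document}
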